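\documentclass{amsart}
\usepackage{a4wide,amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\CC{\mathbb C}
\def\RR{\mathbb R}
\def\TT{\mathbb T}
\def\ZZ{\mathbb Z}
\def\cR{\mathcal R}
\def\w{\omega}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{The sharp order of the peak-gain error in model reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A stable linear system with scalar input and output can be reduced to order $r$ with an $L^2$-gain error of at most twice the sum of the neglected Hankel singular values. For the peak gain, that is, the $L^1$ norm of the impulse response, the known estimates carry an additional factor of order $r$. It is shown that the correct factor is $\sqrt r$: this factor can always be achieved, and in general no reduced model does better. An example shows that balanced truncation and optimal Hankel-norm approximation can both lose the full factor $r$.
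\end{abstract}

\maketitle

\section{Introduction}

Consider the linear system
\begin{equation}\label{system}
y(t)=\int_0^t h(t-\tau)u(\tau)\,d\tau,\qquad t\ge 0,
\end{equation}
with scalar input $u$, scalar output $y$ and real impulse response $h\in L^1(0,\infty)$. Its peak gain, the norm of $u\mapsto y$ on $L^\infty(0,\infty)$, equals $\|h\|_1$. Model reduction replaces (\ref{system}) by a system of low order. If the error in the output is to be small at all times for all bounded inputs, then the following quantity is the relevant one.

\begin{definition}
Let $\cR_r$ be the set of real impulse responses whose Laplace transform is a stable, strictly proper rational function of degree at most $r$. The {\em optimal peak-gain error of order $r$} is
\[
E_r(h)=\inf\{\|h-\tilde h\|_1:\ \tilde h\in\cR_r\}.
\]
\end{definition}

A feedthrough term in the reduced model would only add its modulus to the error. The usual a priori estimates are expressed in terms of Hankel singular values.

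\begin{definition}
The {\em Hankel singular values} $\sigma_1(h)\ge\sigma_2(h)\ge\dots$ are the singular values of the operator $(\Gamma_hx)(t)=\int_0^\infty h(t+\tau)x(\tau)\,d\tau$ on $L^2(0,\infty)$. We call $h$ {\em nuclear} if they are summable. For $r\ge1$ we write $\kappa_r$ for the least constant such that
\begin{equation}\label{kappa}
E_r(h)\le\kappa_r\sum_{i>r}\sigma_i(h)\qquad\mbox{for all nuclear }h.
\end{equation}
\end{definition}

For the $L^2$ gain the analogue of (\ref{kappa}) holds with the constant $2$, whatever the order. This is the theorem of Enns \cite{enns} and Glover \cite{glover}. For the peak gain, Glover, Curtain and Partington \cite{gcp} used optimal Hankel-norm approximation to obtain
\begin{equation}\label{classical}
E_r(h)\le 4r\,\sigma_{r+1}(h)+2\sum_{i>r}\sigma_i(h),
\end{equation}
so that $\kappa_r\le 4r+2$. The $L^1$ estimates for balanced truncation, see \cite{gcp} and Lam and Anderson \cite{la}, also contain a factor that grows linearly with the order. This leaves open whether the factor belongs to the problem or only to these two methods, and in particular whether some other method satisfies an Enns--Glover bound in the peak gain. We know of no earlier upper bound for $\kappa_r$ that is $o(r)$, and of no earlier proof that $\kappa_r$ is unbounded.

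In this article we determine the order of $\kappa_r$. There are absolute constants $c,C>0$ such that
\[
c\sqrt r\le\kappa_r\le C\sqrt r,\qquad r\ge1.
\]
Thus no method satisfies a bound that is independent of the order, while the classical factor can be replaced by its square root. Neither of the two standard methods achieves this. We treat scalar systems in continuous time, and we do not try to optimize $c$ and $C$.

The error of the optimal Hankel-norm approximant has constant modulus on the imaginary axis, and so it may be spread over about $r$ different time scales. To prove the upper bound we solve a weighted Hankel-norm problem on a smaller domain. The domain keeps the new poles away from the axis, and the weight confines the error to a few time scales. The main task is to show that most of the small singular values survive both changes. For this we adapt the integration by parts in Wolff's proof of the corona theorem \cite[Ch.~VIII]{garnett}, analytic partitions of unity in the manner of Bourgain and Kislyakov \cite{kis}, and the IMS localization principle for Schr\"odinger operators \cite{cfks}. The lower bound comes from the dispersion of powers of a Blaschke factor, which Szehr and Zarouf \cite{sz} used to obtain a square-root growth in Sch\"affer's problem on inverses of matrices.

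Section \ref{known} collects the facts about Hankel singular values that we need. The upper bound is proved in Section \ref{upper}, in a form that also contains (\ref{classical}) up to a constant. Section \ref{counter} gives two examples: the first proves the lower bound, and the second concerns the two standard methods.

\section{Known results on Hankel singular values}\label{known}

Throughout, $c$ and $C$ denote positive absolute constants that may change from line to line. We use $\|\Gamma_h\|\le\|h\|_1$ and the elementary inequalities for singular values of sums and products without comment.

\begin{proposition}[\cite{gcp}]\label{prop:gcp}
Let $h$ be nuclear and $N\ge1$. There exists $h_*\in\cR_N$ with
\[
\|\Gamma_{h-h_*}\|=\sigma_{N+1}(h),\qquad \|h-h_*\|_1\le 4N\sigma_{N+1}(h)+2\sum_{i>N}\sigma_i(h).
\]
\end{proposition}

\begin{proof}
By the theorems of Adamyan--Arov--Krein and Kronecker \cite{aak,peller} there is a unique Hankel operator $\Gamma_{h_*}$ of rank at most $N$ at distance $\sigma_{N+1}(h)$ from $\Gamma_h$. By uniqueness $h_*$ is real. We have $\sigma_i(h-h_*)\le\sigma_{N+1}(h)$ for $i\le 2N$ and $\sigma_i(h-h_*)\le\sigma_{i-N}(h)$ for $i>2N$. It remains to apply the inequality $\|\cdot\|_1\le2\sum_i\sigma_i(\cdot)$ of \cite{gcp}.
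\end{proof}

We shall also need Hankel forms on other domains. Let $\Omega$ be the right half-plane $\CC_+$ or a bounded Jordan domain with rectifiable boundary. Let $H^2(\Omega)$ be its Hardy--Smirnov space \cite[Ch.~10]{duren}, with $\|u\|^2=\frac1{2\pi}\int_{\partial\Omega}|u|^2|dz|$. For a meromorphic function $g$ on $\Omega$ with finitely many poles, let $\deg g$ be the number of its poles, counted with multiplicity, and put
\[
[g](u,v)=\sum_{z\in\Omega}\Res_z(guv),\qquad u,v\in H^2(\Omega).
\]
This bilinear form has rank $\deg g$ and depends only on the principal parts of $g$. Its singular values are denoted by $s_i(g;\Omega)$. For $\Omega=\CC_+$ we write $s_i(g)$ and $H^2$. If $\varphi$ maps the unit disc conformally onto $\Omega$, then the unitary map $u\mapsto(u\circ\varphi)(\varphi')^{1/2}$ carries $[g]$ to $[g\circ\varphi]$. Hence results for the disc hold on $\Omega$.

If $h\in\cR_N$ has transfer function $G$ and $g(z)=-G(-z)$, then
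\[
h(t)=\sum_{z\in\CC_+}\Res_z\big(g(z)e^{-zt}\big).
\]
The Laplace transform carries the bilinear form of $\Gamma_h$ to $[g]$, so that $\sigma_i(h)=s_i(g)$. We call a function {\em symmetric} if $g(\bar z)=\overline{g(z)}$.

\begin{theorem}[{\cite{aak}; see \cite[Ch.~4, \S1]{peller}}]\label{thm:aak}
Let $0\le p<\deg g$ and write $s_i=s_i(g;\Omega)$.
\begin{enumerate}
\item There is a unique meromorphic function $\theta$ on $\Omega$, bounded outside a compact subset, such that $\deg(g-\theta)\le p$ and $|\theta|\le s_{p+1}$ almost everywhere on $\partial\Omega$.
\item If exactly $p$ of the $s_i$ exceed $s_{p+1}$, and $s_{p+1}$ has multiplicity $d$, then $s_i(\theta;\Omega)=s_{p+1}$ for $1\le i\le 2p+d$.
\end{enumerate}
\end{theorem}

For the second statement see also \cite{glover}. By uniqueness, $\theta$ is symmetric if $\Omega$ and $g$ are. The next lemma exchanges small and large singular values.

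\begin{lemma}\label{lem:dual}
Let $g$ have simple poles $\lambda_1,\dots,\lambda_N\in\Omega$ with residues $\rho_1,\dots,\rho_N$. Let $B_\Omega$ be a Blaschke product of $\Omega$ with these zeros, and put
\[
g^\#(z)=\sum_{j=1}^N\frac{1}{\rho_jB_\Omega'(\lambda_j)^2}\,\frac1{z-\lambda_j}.
\]
Then $s_i(g^\#;\Omega)=1/s_{N+1-i}(g;\Omega)$ for $1\le i\le N$.
\end{lemma}

\begin{proof}
We may take $\Omega$ to be the disc, and write $B=B_\Omega$. The forms $[g]$, $[g^\#]$ and $[1/B]$ vanish if one argument lies in $BH^2(\Omega)$. We therefore restrict them to the orthogonal complement $K$ of this space. There $[1/B](u,v)=\langle u,B\bar z\bar v\rangle$, and $v\mapsto B\bar z\bar v$ is an antiunitary map of $K$. Define $V$ on $K$ by $(Vu)(\lambda_j)=\rho_jB'(\lambda_j)u(\lambda_j)$. Then $[g](u,v)=[1/B](Vu,v)$ and $[g^\#](u,v)=[1/B](V^{-1}u,v)$. Thus the singular values in question are those of $V$ and $V^{-1}$.
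\end{proof}

By a {\em standard domain} we mean a set
\begin{equation}\label{omega}
\Omega=\{x+i\w:\ |\w|<R,\ \delta(\w)<x<R\},
\end{equation}
where $\delta$ is even, has Lipschitz constant at most $1$, and satisfies $0<\delta<R$ on $[-R,R]$. The constants in the following lemma do not depend on $\delta$ or $R$.

\begin{lemma}\label{lem:carleson}
Let $\Omega$ be a standard domain.
\begin{enumerate}
\item Restriction maps $H^2$ into $H^2(\Omega)$ with norm at most $C$.
\item Suppose that $|\{\w\in\RR:|w(\w)|>t\}|\le M/t^2$ for all $t>0$, and let
\begin{equation}\label{cauchy}
f(z)=\frac1\pi\int_\RR\frac{w(\w)}{z-i\w}\,d\w .
\end{equation}
Then $\{z\in\partial\Omega:|f(z)|\ge t\}$ has length at most $CM/t^2$.
\item If $x>0$, $\gamma\subset\partial\Omega\cap\{\re z\ge x\}$ is measurable and $F\in L^2(\gamma)$, then
\[
\int_0^\infty\Big|\int_\gamma F(z)e^{-zt}\,dz\Big|\,dt\le Cx^{-1/2}\|F\|_{L^2(\gamma)}.
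\]
\end{enumerate}
\end{lemma}

\begin{proof}
The part of $\partial\Omega$ in any disc of radius $t$ has length at most $Ct$. So arc length on $\partial\Omega$ is a Carleson measure, and (1) is Carleson's embedding theorem \cite[Ch.~II]{garnett}. By the same theorem and that of M.~Riesz, $w\mapsto f$ is bounded from $L^p(\RR)$ to $L^p(\partial\Omega)$ for $p=3/2$ and $p=3$. Real interpolation gives (2).

For (3), let $k(t)$ be the inner integral. For $y\in L^2(0,\infty)$ with Laplace transform $\hat y$ we have
\[
\int_0^\infty e^{xt/2}k(t)y(t)\,dt=\int_\gamma F(z)\,\hat y(z-x/2)\,dz .
\]
Carleson's theorem on $\gamma-x/2$ yields $\|e^{xt/2}k\|_2\le C\|F\|_{L^2(\gamma)}$. Now apply the Cauchy--Schwarz inequality.
\end{proof}

\section{Upper bounds for the peak-gain error}\label{upper}

We begin with three lemmas. For a bounded function $\psi\ge0$ on $\RR$, let $\chi_\psi$ be the outer function on $\CC_+$ with $|\chi_\psi(i\w)|=e^{-\psi(\w)}$ and $\chi_\psi(1)>0$. It is symmetric if $\psi$ is even. Let $T_\psi$ be multiplication by $\chi_\psi$ on $H^2$. The first lemma says that a given vector hardly notices this multiplier if $\psi$ is small in a suitable mean.

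\begin{lemma}\label{lem:defect}
For every unit vector $u\in H^2$ there is an absolutely continuous probability measure $\nu_u$ on $\RR$ such that, for all bounded $\psi\ge0$,
\[
\|u-T_\psi T_\psi^*u\|^2\le C\Big(\int\psi\,d\nu_u\Big)^{1/4}.
\]
\end{lemma}

\begin{proof}
We transfer the statement to the unit disc. Put $d\lambda=\frac2\pi\log\frac1{|z|}\,dA$. Green's formula then reads $\int_\TT\Phi=\Phi(0)+\int\partial\bar\partial\Phi\,d\lambda$, where the integral over the circle $\TT$ is normalized. In particular $\mu=|u(0)|^2\delta_0+|u'|^2\lambda$ is a probability measure. Let $\nu_u$ be its balayage on $\TT$. Write $\chi=\chi_\psi$, $T=T_\psi$, $p=1-|\chi|^2$ and $X=\int p^{1/2}d\mu\le1$. Since $p\le-2\log|\chi|$, we have $X^2\le2\int\psi\,d\nu_u$. Since $0\le I-TT^*\le I$, it suffices to prove that
\begin{equation}\label{defect}
\|u\|^2-\|T^*u\|^2\le CX^{1/2}.
\end{equation}
By dilation we may assume that $u$ and $\chi$ are holomorphic on the closed disc, with $\|u\|\le1$ and $|\chi|<1$.

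The function $\phi=-p^{1/2}$ satisfies $-1\le\phi\le0$ and $\partial\bar\partial\phi\ge\frac12p^{-1/2}|\chi'|^2$. For holomorphic $v$ we have $\partial\bar\partial(e^\phi|v|^2)\ge e^\phi|v|^2\partial\bar\partial\phi$, so Green's formula gives $\int p^{-1/2}|\chi'v|^2d\lambda\le6\|v\|^2$. (This is Uchiyama's lemma, see \cite{ptw}.) Hence
\begin{equation}\label{wolff}
\int|\chi'u'v|\,d\lambda\le(6X)^{1/2}\|v\| .
\end{equation}
Green's formula for $p|u|^2$, and (\ref{wolff}) with $v=u$, now yield
\[
Z:=\int_\TT p|u|^2+\int|\chi'u|^2d\lambda\le\int p\,d\mu+2\int|\chi'u'u|\,d\lambda\le CX^{1/2}.
\]
If $\|v\|=1$ and $v(0)=0$, then
\[
\Big|\int_\TT\bar\chi uv\Big|=\Big|\int\overline{\chi'}\,(u'v+uv')\,d\lambda\Big|\le(6X)^{1/2}+Z^{1/2}.
\]
The supremum of the left-hand side over such $v$ is $\|\bar\chi u-T^*u\|$. As
\[
\|u\|^2-\|T^*u\|^2=\int_\TT p|u|^2+\|\bar\chi u-T^*u\|^2,
\]
we obtain (\ref{defect}).
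\end{proof}

The second lemma provides the domain, together with a function $f$ that measures the time scale on its boundary.

\begin{lemma}\label{lem:domain}
Let $\{\lambda_1,\dots,\lambda_N\}\subset\CC_+$ be closed under conjugation, and let $B(z)=\prod_j\frac{z-\lambda_j}{z+\bar\lambda_j}$. Let $\nu$ be an even, absolutely continuous probability measure on $\RR$, and let $M\ge2N$. Then there are a standard domain $\Omega$ containing all $\lambda_j$, an even bounded function $\psi\ge0$, and a symmetric holomorphic function $f$ on $\CC_+$ with $\re f>0$, such that
\begin{enumerate}
\item $\int\psi\,d\nu\le CN/M$;
\item $|\chi_\psi|\le2|B|$ on $\partial\Omega$;
\item $\re z\ge1/(9|f(z)|^2)$ on $\partial\Omega$;
\item $\{z\in\partial\Omega:|f(z)|\ge t\}$ has length at most $CM/t^2$ for all $t>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d(\w)$ be the largest $t$ with $\nu((\w-t,\w+t))\le1/M$. This is a positive even function with Lipschitz constant at most $1$. Put
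\[
\delta(\w)=\tfrac14\min\big\{d(\w),|i\w-\lambda_1|,\dots,|i\w-\lambda_N|\big\},\qquad
q(\w)=\delta(\w)\sum_{j=1}^N\frac{\re\lambda_j}{|i\w-\lambda_j|^2},\qquad \psi=20q .
\]
Choose $R>2\max_j|\lambda_j|$ so large that $|B(z)|\ge1/2$ for $|z|\ge R$, and define $\Omega$ by (\ref{omega}). It is a standard domain and contains the $\lambda_j$. If $|\w'-\w|<\delta(\w)$, then
\begin{equation}\label{slow}
\delta(\w')\ge\tfrac34\delta(\w),\qquad |i\w'-\lambda_j|\le\tfrac54|i\w-\lambda_j|.
\end{equation}

(1) By (\ref{slow}),
\[
q(\w)\le\sum_j\int_{|\w'-\w|<\delta(\w)}\frac{\re\lambda_j}{|i\w'-\lambda_j|^2}\,d\w' .
\]
For fixed $\w'$, all $\w$ with $|\w'-\w|<\delta(\w)$ lie within distance $\frac43\delta(\w')\le d(\w')$ of $\w'$. They therefore form a set of $\nu$-measure at most $1/M$. Fubini's theorem gives $\int q\,d\nu\le\pi N/M$.

(2) On the three straight sides of $\Omega$ we have $|B|\ge1/2$. If $z=\delta(\w)+i\w$, then $|z-\lambda_j|\ge\frac34|i\w-\lambda_j|$, and so
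\[
\log\frac1{|B(z)|}=\frac12\sum_j\log\Big(1+\frac{4\delta(\w)\re\lambda_j}{|z-\lambda_j|^2}\Big)\le4q(\w).
\]
The interval $|\w'-\w|<\delta(\w)$ has harmonic measure $1/2$ at $z$. On it $q(\w')\ge\frac{12}{25}q(\w)$, by (\ref{slow}). Thus $-\log|\chi_\psi(z)|\ge4q(\w)$.

(3) and (4). If $d(\w)<4x$, then $\nu((\w-4x,\w+4x))>1/M$. The integral of the left-hand side over all $\w\in\RR$ is $8x$. It follows that $|\{\delta<x\}|\le8(M+N)x$. Hence $w=\delta^{-1/2}$ satisfies the hypothesis of Lemma \ref{lem:carleson}(2), with $12M$ in place of $M$. Define $f$ by (\ref{cauchy}). Then (4) holds, $f$ is symmetric, and $\re f$ is the Poisson integral of $w$. If $z=x+i\w\in\partial\Omega$, then $x\ge\delta(\w)$, so $\delta\le\frac54x$ on $(\w-x,\w+x)$. Therefore $\re f(z)\ge\frac12(\frac54x)^{-1/2}\ge\frac13x^{-1/2}$, which proves (3).
\end{proof}

The third lemma shows that $k$ large singular values can always be found on $O(k)$ dyadic levels of $|f|$.

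\begin{lemma}\label{lem:select}
Let $f$ be symmetric and holomorphic on $\CC_+$ with $\re f>0$, and put $\ell=\log_2|f|$. Suppose that $s_1(g)\le1$ and $s_k(g)\ge1/2$. Then there are a set $S\subset\ZZ$ with $|S|\le Ck$ and a symmetric holomorphic function $a$ on $\CC_+$ such that
\[
\re a>0,\qquad |a|\le\sum_{j\in S}2^{-|j-\ell|/4},\qquad s_k(ag)\ge c .
\]
\end{lemma}

\begin{proof}
For $j\in\ZZ$ let
\[
a_j=\frac f{f+2^j}-\frac f{f+2^{j+1}}=\frac{2^jf}{(f+2^j)(f+2^{j+1})}.
\]
Then $\sum_ja_j=1$ locally uniformly, and $\re a_j>0$ because $1/a_j=2^{-j}f+3+2^{j+1}/f$. Moreover $|a_j|\le2^{-|j-\ell|}$. Consequently
\begin{equation}\label{aj}
\sum_j|a_j|^{1/2}\le\sum_j|a_j|^{1/4}\le13,\qquad |a_ja_l|\le2^{-|j-l|}.
\end{equation}
Let $J$ be the set of all $j$ with $s_1(a_j^{1/2}g)>1/52$. It is finite, since $a_j\to0$ locally uniformly as $|j|\to\infty$. Fix an integer $K$ such that $2\sum_{n\ge1}2^{-nK/4}\le1/104$.

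Suppose first that $|J|\le Kk$. Take $S=J$ and $a=\sum_{j\in J}a_j$. By (\ref{aj}) and the Cauchy--Schwarz inequality,
\[
\big|[(1-a)g](u,v)\big|\le\sum_{j\notin J}\big|[a_j^{1/2}g](a_j^{1/4}u,a_j^{1/4}v)\big|\le\tfrac{13}{52}\|u\|\,\|v\| .
\]
Hence $s_k(ag)\ge1/4$. In particular $J$ is not empty, and so $\re a>0$.

Suppose now that $|J|>Kk$. Choose a set $S$ of $k$ elements of $J$ at mutual distance at least $K$, and take $a=\sum_{j\in S}a_j^{1/4}$. All terms have argument in $(-\pi/8,\pi/8)$, so $\re a\ge\frac12\sum_{j\in S}|a_j|^{1/4}$. For $j\in S$ choose unit vectors $u_j,v_j$ with $[a_j^{1/2}g](u_j,v_j)>1/52$, and define $V_1,V_2:\CC^S\to H^2$ by
\[
V_1x=a^{-1/2}\sum_{j\in S}x_ja_j^{1/4}u_j,\qquad V_2x=a^{-1/2}\sum_{j\in S}x_ja_j^{1/4}v_j .
\]
We have $|V_1x|^2\le2\sum_j|x_ju_j|^2$ pointwise. Thus $\|V_1\|\le\sqrt2$, and likewise $\|V_2\|\le\sqrt2$. The form $[ag](V_1x,V_2y)$ has the matrix with entries $[g](a_j^{1/4}u_j,a_l^{1/4}v_l)$. The diagonal entries exceed $1/52$, and the others have modulus at most $2^{-|j-l|/4}$, by (\ref{aj}). By the choice of $K$, all singular values of this matrix are at least $1/104$. Hence $s_k(ag)\ge1/208$.
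\end{proof}

Together the three lemmas allow us to remove almost as many states as there are small singular values. It is essential that the constant $C_0$ below does not depend on $\eta$.

\begin{proposition}\label{prop:step}
There is an absolute constant $C_0$, and for each $\eta\in(0,1)$ a constant $C_\eta$, with the following property. Let $h$ have order exactly $N$, let $1\le m\le N$, and put $s=\sigma_{N-m+1}(h)$. Then there is a real $\tilde h$ of order at most $N-(1-\eta)m$ such that
\[
\|\Gamma_{h-\tilde h}\|\le C_0s,\qquad \|h-\tilde h\|_1\le C_\eta\, m\sqrt N\,s .
\]
\end{proposition}

\begin{proof}
Systems of order $N$ with simple poles are $L^1$-dense among those of order $N$. At the cost of enlarging the constants we may thus assume that the poles are simple. We may also assume that $s=1$. Let $g$ be the symmetric function associated with $h$ in Section \ref{known}, with poles $\lambda_j$ and residues $\rho_j$. Let $B$ be as in Lemma \ref{lem:domain}, and form $g^\#$ with respect to $\CC_+$ and $B$. Then $s_m(g^\#)=1$, by Lemma \ref{lem:dual}.

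{\em Step 1: a form of norm one.} Let $p<m$ be the number of singular values of $[g^\#]$ that exceed $1$, and put $k=p+m\le2m$. The singular value $1$ has multiplicity at least $m-p$. By Theorem \ref{thm:aak} there is a function $\theta$ with
\[
\deg(g^\#-\theta)\le p,\qquad s_1(\theta)=\dots=s_k(\theta)=1 .
\]
Choose orthonormal systems $u_1,\dots,u_k$ and $v_1,\dots,v_k$ in $H^2$ such that the matrix $([\theta](u_i,v_l))$ is the identity.

{\em Step 2: the domain.} Let $\nu$ be the average of the $2k$ measures $\nu_{u_i}$, $\nu_{v_i}$ of Lemma \ref{lem:defect} and of their reflections. Apply Lemma \ref{lem:domain} with $M=K_\eta N$, where $K_\eta\ge2$ is to be chosen. Write $\chi=\chi_\psi$, $T=T_\psi$ and $Q=TT^*$. Consider the $k\times k$ matrix $X$ with entries
\[
X_{il}=[\chi^2\theta](T^*u_i,T^*v_l)=[\theta](Qu_i,Qv_l).
\]
Both $Q$ and $[\theta]$ are contractive. By Lemma \ref{lem:defect}, concavity and the evenness of $\psi$, the Hilbert--Schmidt norm satisfies
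\[
\|X-I\|_{HS}^2\le2\sum_{i=1}^k\big(\|u_i-Qu_i\|^2+\|v_i-Qv_i\|^2\big)\le Ck\Big(\int\psi\,d\nu\Big)^{1/4}\le CkK_\eta^{-1/4}.
\]
Fix $K_\eta$ so that the right-hand side is at most $\eta k/8$. Then at most $\eta k/2$ singular values of $X-I$ exceed $1/2$. With $k'=k-\lfloor\eta k/2\rfloor$ we obtain $s_{k'}(\chi^2\theta)\ge1/2$. Also $s_1(\chi^2\theta)\le1$.

{\em Step 3: the weight.} Apply Lemma \ref{lem:select} to $\chi^2\theta$, $k'$ and $f$. We obtain $S$ and $a$ with $|S|\le Cm$, such that the symmetric zero-free function $b=\chi^2a$ satisfies $s_{k'}(b\theta)\ge c$. The form $[bg^\#]$ differs from $[b\theta]$ by a form of rank at most $p$. Hence
\[
s_{m'}(bg^\#)\ge c,\qquad\mbox{where}\quad m'=k'-p\ge(1-\eta)m .
\]
By Lemma \ref{lem:carleson}(1) we also have $s_{m'}(bg^\#;\Omega)\ge c$, with a smaller absolute constant.

{\em Step 4: approximation on $\Omega$.} Let $B_\Omega$ be a symmetric Blaschke product of $\Omega$ with zeros $\lambda_j$, and write $B=B_\Omega U$. The function $U$ is continuous and zero-free on $\overline\Omega$, and $|U|=|B|$ on $\partial\Omega$. Put $g_1=U^2g/b$, and apply Lemma \ref{lem:dual} to $g_1$ on $\Omega$. The residue of $g_1^\#$ at $\lambda_j$ is
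\[
\frac{b(\lambda_j)}{\rho_jU(\lambda_j)^2B_\Omega'(\lambda_j)^2}=\frac{b(\lambda_j)}{\rho_jB'(\lambda_j)^2},
\]
which is the residue of $bg^\#$. Therefore $s_{N-m'+1}(g_1;\Omega)\le C$. Theorem \ref{thm:aak} gives a symmetric function $\theta_1$ on $\Omega$ with $\deg(g_1-\theta_1)\le N-m'$ and $|\theta_1|\le C$ on $\partial\Omega$. Put $F=b\theta_1/U^2$. Then $g-F=bU^{-2}(g_1-\theta_1)$ has at most $N-m'$ poles in $\Omega$. By Lemma \ref{lem:domain}(2),
\begin{equation}\label{F}
|F|\le C|a|\le C\sum_{j\in S}2^{-|j-\ell|/4}\le C\qquad\mbox{on }\partial\Omega .
\end{equation}
The function $\tilde h(t)=\sum_{z\in\Omega}\Res_z((g-F)(z)e^{-zt})$ belongs to $\cR_{N-m'}$, and
\[
h(t)-\tilde h(t)=\frac1{2\pi i}\int_{\partial\Omega}F(z)e^{-zt}\,dz .
\]

{\em Step 5: the estimates.} After a Laplace transform, the bilinear form of $\Gamma_{h-\tilde h}$ is $\frac1{2\pi i}\int_{\partial\Omega}Fuv\,dz$. By (\ref{F}) and Lemma \ref{lem:carleson}(1) its norm is bounded by an absolute constant.

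For $l\in\ZZ$ let $\gamma_l=\{z\in\partial\Omega:2^l\le|f(z)|<2^{l+1}\}$. By Lemma \ref{lem:domain}, $\gamma_l$ has length at most $CM4^{-l}$ and lies in $\{\re z\ge4^{-l}/36\}$. Hence Lemma \ref{lem:carleson}(3) and (\ref{F}) give
\[
\|h-\tilde h\|_1\le C\sum_{l\in\ZZ}2^l\,(M4^{-l})^{1/2}\sum_{j\in S}2^{-|j-l|/4}\le C\sqrt M\,|S|\le C\sqrt{K_\eta}\;m\sqrt N .
\]
This completes the proof.
\end{proof}

Iterating the proposition gives the main result.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for every nuclear $h$ and every $r\ge1$,
\[
E_r(h)\le C\sqrt r\sum_{i=r+1}^{r+n}\sigma_i(h)+2\sum_{i>r+n}\sigma_i(h),\qquad\mbox{where } n=\lceil\sqrt r\,\rceil .
\]
In particular $\kappa_r\le C\sqrt r$.
\end{theorem}

\begin{proof}
Put $N=r+n\le2r$ and $\Sigma=\sum_{i=r+1}^N\sigma_i(h)$. Since $\sigma_{N+1}(h)\le\Sigma/n$, Proposition \ref{prop:gcp} gives $h_*\in\cR_N$ with
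\[
\|h-h_*\|_1\le8\sqrt r\,\Sigma+2\sum_{i>N}\sigma_i(h),\qquad \sigma_i(h_*)\le2\sigma_i(h)\quad(i\le N).
\]
It remains to show that $E_r(h_*)\le C\sqrt N\,\Sigma$.

Fix an even integer $L\ge\max\{4,2C_0+1\}$, and let $\eta=1/(2L)$. Put $i_j=\lceil L^j/2\rceil$ for $j\ge0$, and choose $J\ge0$ with $N<r+L^{J+1}$. Starting from $h_{J+1}=h_*$, we construct $h_J,\dots,h_0$ in $\cR_N$ such that $h_j$ has order less than $r+L^j$. In particular $h_0\in\cR_r$.

Suppose that $h_{j+1}$ has order $N'<r+L^{j+1}$. If $N'<r+L^j$, let $h_j=h_{j+1}$ and $t_j=0$. Otherwise let $t_j=\sigma_{r+i_j}(h_{j+1})$, and apply Proposition \ref{prop:step} to $h_{j+1}$ with $m=N'-r-i_j+1$. Since $1\le m\le L^{j+1}$, the resulting function $h_j$ has order at most
\[
r+i_j-1+\eta m<r+L^j .
\]
In both cases
\[
\|\Gamma_{h_{j+1}-h_j}\|\le C_0t_j,\qquad \|h_{j+1}-h_j\|_1\le C_\eta\sqrt N\,L^{j+1}t_j .
\]
The first estimate implies $t_j\le\tau_j+C_0\sum_{l>j}t_l$, where $\tau_j=\sigma_{r+i_j}(h_*)$. Multiplying by $L^j$ and summing, we find
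\[
\sum_jL^jt_j\le\sum_jL^j\tau_j+\frac{C_0}{L-1}\sum_lL^lt_l,\qquad\mbox{and so}\qquad \sum_jL^jt_j\le2\sum_jL^j\tau_j .
\]
With $i_{-1}=0$ we have $i_j-i_{j-1}\ge L^j/4$. Hence $\sum_jL^j\tau_j\le4\sum_{i>r}\sigma_i(h_*)\le8\Sigma$. The second estimate now gives $\|h_*-h_0\|_1\le16LC_\eta\sqrt N\,\Sigma$, and $L$ and $\eta$ are absolute constants.
\end{proof}

As $n\sqrt r\le2r$, the theorem contains (\ref{classical}) up to a constant. For systems with $\sum_{i>r}\sigma_i=O(\sigma_{r+1})$ it improves $E_r=O(r\sigma_{r+1})$ to $E_r=O(\sqrt r\,\sigma_{r+1})$.

\section{Counterexamples}\label{counter}

Our first example shows that the factor $\sqrt r$ is necessary, even if only one state is to be removed. In particular, no bound of Enns--Glover type holds for the peak gain.

\begin{theorem}\label{thm:lower}
There is an absolute constant $c>0$ such that, for every $r\ge1$, some $h$ of order $r+1$ satisfies $E_r(h)\ge c\sqrt r\,\sigma_{r+1}(h)$. Hence $\kappa_r\ge c\sqrt r$.
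\end{theorem}

\begin{proof}
Let $h_0(t)=t^{r-1}e^{-t}$ and $B(z)=\big(\frac{1-z}{1+z}\big)^r$. The self-adjoint operator $\Gamma_{h_0}$ has rank $r$, and its kernel $\mathcal N$ consists of the functions whose Laplace transform lies in $BH^2$. We write operators as $2\times2$ matrices $(\Gamma_{ij})$ with respect to $\mathcal N^\perp\oplus\mathcal N$. For $\varepsilon>0$ let
\[
h_\varepsilon(t)=h_0(t)+\varepsilon e^{-2t},
\]
which has order $r+1$. The constants implied by $O(\cdot)$ below may depend on $r$.

If $\Gamma=\Gamma_{h_0}+O(\varepsilon)$ and $\varepsilon$ is small, then $\Gamma_{11}$ is invertible and $\Gamma_{21}\Gamma_{11}^{-1}\Gamma_{12}=O(\varepsilon^2)$. Moreover, $\Gamma$ has rank at most $r$ if and only if $\Gamma_{22}=\Gamma_{21}\Gamma_{11}^{-1}\Gamma_{12}$. For $\Gamma=\Gamma_{h_\varepsilon}$, the block $\Gamma_{22}$ has norm $\varepsilon B(2)^2/4$, because the projection of $e^{-2t}$ onto $\mathcal N$ has squared norm $B(2)^2/4$. Therefore
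\begin{equation}\label{small}
\sigma_{r+1}(h_\varepsilon)\le\tfrac14\varepsilon B(2)^2+O(\varepsilon^2).
\end{equation}

Let $x,y\in\mathcal N$ have Laplace transforms $zB(z)(1+z)^{-2}$ and $B(z)(1+z)^{-2}$. Put $\phi=x*y$ and $\Psi(z)=z(1+z)^{-4}$. Then
\[
\phi(t)=\frac1{2\pi}\int_\RR e^{i(\w t-4r\arctan\w)}\,\Psi(i\w)\,d\w .
\]
Let $\beta_k=\min\{2^k,2^{-3k}\}$ for $k\in\ZZ$. On each of the two intervals where $2^k\le|\w|\le2^{k+1}$, the second derivative of the phase has modulus at least $cr\beta_k$. The supremum and the variation of $\Psi(i\w)$ there are at most $C\beta_k$. Van der Corput's lemma \cite[Ch.~VIII]{stein} gives
\[
\|\phi\|_\infty\le C\sum_k(\beta_k/r)^{1/2}\le C/\sqrt r .
\]

Since $\|h_\varepsilon-h_0\|_1=\varepsilon/2$, in computing $E_r(h_\varepsilon)$ we need only consider $\tilde h\in\cR_r$ with $\|h_\varepsilon-\tilde h\|_1\le\varepsilon$. For these, $\Gamma_{\tilde h}=\Gamma_{h_0}+O(\varepsilon)$ has rank at most $r$. Hence $\int\tilde h\phi=\langle\Gamma_{\tilde h}x,y\rangle=O(\varepsilon^2)$, uniformly in $\tilde h$. On the other hand $\int h_\varepsilon\phi=\varepsilon B(2)^2\Psi(2)$, with $\Psi(2)=2/81$. Thus
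\[
E_r(h_\varepsilon)\ge c\sqrt r\,\varepsilon B(2)^2-O(\varepsilon^2).
\]
Comparing this with (\ref{small}) for small $\varepsilon$ completes the proof.
\end{proof}

The second example shows that Theorem \ref{thm:main} cannot be obtained by a better analysis of the two standard methods.

\begin{theorem}\label{thm:standard}
For every $r\ge1$ there is an $h$ of order $r+1$ with $\sigma_r(h)>\sigma_{r+1}(h)=1$ and $E_r(h)\le3$, whose balanced truncation $h_{\rm BT}$ and optimal Hankel-norm approximant $h_{\rm H}$ of order $r$ satisfy
\[
\|h-h_{\rm BT}\|_1\ge r,\qquad \|h-h_{\rm H}\|_1\ge4r .
\]
\end{theorem}

\begin{proof}
For $1\le j\le r+1$ and large $q$ put
\[
\lambda_j=q^j,\qquad x_j=(-2)^j\lambda_j^{1/2},\qquad X(s)=\sum_j\frac{x_j}{s+\lambda_j}.
\]
All asymptotic relations refer to $q\to\infty$. We have $X(\lambda_j)\sim x_j/(2\lambda_j)$, and so $\rho_j:=x_j/X(\lambda_j)\sim2\lambda_j$ is positive. The function $X$ has exactly $r$ zeros $z_j\in(\lambda_j,\lambda_{j+1})$. Comparing its two dominant terms shows that $z_j\sim\frac12(\lambda_j\lambda_{j+1})^{1/2}$. Let
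\[
h(t)=\sum_j\rho_je^{-\lambda_jt}.
\]
Deleting one term costs $\rho_j/\lambda_j\sim2$ in $L^1$, so $E_r(h)\le3$.

Write $\Lambda=\diag(\lambda_j)$ and $b_j=\rho_j^{1/2}$. Both Gramians of the realization $(-\Lambda,b,b^T)$ equal $P=(b_ib_j/(\lambda_i+\lambda_j))$, so the Hankel singular values are the eigenvalues of $P$. The vector $v=(x_j/b_j)$ satisfies $Pv=v$, and its signs alternate. The entries of the inverse of a Cauchy matrix with increasing positive nodes have the signs $(-1)^{i+j}$. By the Perron--Frobenius theorem, $1$ is therefore the smallest eigenvalue of $P$, and it is simple.

To estimate the errors we use that the Laplace transform of $k\in L^1(0,\infty)$ has variation at most $\|k\|_1$ on $(0,\infty)$.

Balanced truncation compresses the realization to $v^\perp$. The inverse of the compression of $s+\Lambda$ is $W-Wvv^TW/(v^TWv)$, where $W=(s+\Lambda)^{-1}$. Hence $h-h_{\rm BT}$ has the transfer function
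\[
\frac{(b^TWv)^2}{v^TWv}=\frac{X(s)^2}{\sum_jv_j^2/(s+\lambda_j)} .
\]
It vanishes at each $z_j$. Since $v_j^2\sim4^j/2$, its value at $\lambda_i$ tends to
\[
\frac{4^i/4}{4^i/4+\sum_{j<i}4^j/2}\ge\frac35 .
\]
Its variation is thus at least $r$ for large $q$.

Finally, consider the all-pass function
\[
\Theta(s)=\frac{X(s)}{X(-s)}=\prod_{j=1}^{r+1}\frac{\lambda_j-s}{\lambda_j+s}\;\prod_{j=1}^r\frac{z_j-s}{z_j+s}.
\]
It has residue $\rho_j$ at $-\lambda_j$, and it has $r$ further poles. By the uniqueness in Theorem \ref{thm:aak}, it is the transfer function of $h-h_{\rm H}$ up to an additive constant. We have $|\Theta|=1$ at $0$ and at $\infty$. The ratios of its $2r+1$ consecutive zeros tend to infinity, so $|\Theta|$ tends to $1$ at the geometric mean of any two consecutive zeros. The variation of $\Theta$ on $(0,\infty)$ is therefore at least $4r$ for large $q$.
\end{proof}

\end{document}
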